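\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Finding the root of nearest neighbor trees\\ without coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random nearest neighbor tree is grown by placing independent uniform points on the $d$-dimensional torus and joining each of them to the closest earlier point. Its first vertex is known to be recoverable when the observer is given the positions of the points or the lengths of the edges. We prove that the unlabeled tree alone is enough. Whatever the dimension and the size of the tree, the $\exp(C\sqrt{\log(1/\epsilon)})$ most central vertices contain the root with probability at least $1-\epsilon$, where $C$ is an absolute constant. Apart from the value of $C$, no algorithm has a better guarantee that is valid in all dimensions.
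\end{abstract}

\section{Introduction}

Many networks grow in an underlying space, with newcomers linking to whatever is close to them. Often this space is hidden, as is the order of arrival, and only the links are recorded. \emph{Network archeology} asks how much of the history can be read from such a record. Its most basic problem is \emph{root finding}: name a few vertices, their number independent of the size of the network, that include the first vertex with probability at least $1-\epsilon$.

For trees grown without geometry the problem is well understood. Bubeck, Devroye, and Lugosi \cite{BDL} showed that root finding is possible in uniform and preferential attachment trees, and that uniform attachment requires at least $\exp(c\sqrt{\log(1/\epsilon)})$ vertices. Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu \cite{AFKLT} proved a matching upper bound, and Contat, Curien, Lacroix, Lasalle, and Rivoirard \cite{CCLLR} found the optimal exponent for preferential attachment. Lugosi and Pereira \cite{LP} and Devroye and Reddad \cite{DR} studied the recovery of an initial seed tree. For graphs with cycles and for noisy observations, see Briend, Calvillo, and Lugosi \cite{BCL} and Devroye, Lugosi, and Maitra \cite{DLM}.

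The simplest geometric growth model is the \emph{random nearest neighbor tree} of Steele \cite{Ste}, studied further by Aldous \cite{Ald}, Lichev and Mitsche \cite{LM}, and Casse \cite{Cas}. Lichev and Mitsche asked whether its root can be found. Brandenberger, Marcussen, Mossel, and Sudan \cite{BMMS} distinguished three versions of the question. In \emph{embedded} root finding the observer sees the positions of the vertices, in \emph{metric} root finding the edge lengths, and in \emph{graph} root finding only the unlabeled tree. They gave algorithms for the first two versions, based on long edges, and pointed out that subtree sizes are hard to analyze in this model. To our knowledge the graph version has remained open in every dimension.

In this paper we solve it, with a bound that does not depend on the dimension and is optimal among such bounds. We start from the idea behind the seed-finding results of Lugosi and Pereira \cite{LP}. If the edges among the first $\ell$ vertices are deleted, the tree falls into $\ell$ pieces. When these pieces are neither too large nor too small, a centrality measure based on subtree sizes separates early vertices from late ones. We use this decomposition with $\ell$ a power of $\log(1/\epsilon)$. Following \cite{AFKLT}, we first bound how far the root is from being the most central vertex and then count its competitors.

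In \cite{LP} the sizes of the pieces form a P\'olya urn. Here there is no urn, and most of our work goes into replacing it. We trace ancestral lines backward in time, as Aldous \cite{Ald} did in the plane, and compare many such lines with independent ones. The comparison involves only volumes and never distances, which is why the dimension plays no role.

Section \ref{sec:setup} defines the model and states the two theorems. They are proved in Section \ref{sec:proofs}, and two auxiliary inequalities are collected in the Appendix.

\section{Setup and results}
\label{sec:setup}

Let $\T=\mathbb{R}^d/\mathbb{Z}^d$, $d\ge1$, be the torus with its Euclidean distance, and let $\vol$ be the uniform probability measure on it. Let $X_1,X_2,\ldots$ be independent uniform points of $\T$. The \emph{nearest neighbor tree} $T_n$ has vertex set $\{1,\ldots,n\}$, and the parent of a vertex $i\ge2$ is the $j<i$ for which $X_j$ is closest to $X_i$. Almost surely there are no ties. Vertex $1$ is the \emph{root}.

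A \emph{graph root-finding algorithm} of size $K$ receives $T_n$ without labels, positions, or edge lengths, and returns a set $H_n$ of at most $K$ vertices.

\subsection{Finding the root from the tree alone}

Our main result is the following.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that for every $\epsilon\in(0,1/2)$ there is a graph root-finding algorithm of size at most $\exp\big(C\sqrt{\log(1/\epsilon)}\big)$ that satisfies
\[
\PROB\{1\in H_n\}\ge 1-\epsilon\qquad\text{for all } d\ge1 \text{ and } n\ge1~.
\]
\end{theorem}

The algorithm returns the vertices that are most central in the sense of rumor centrality, see Section \ref{sec:centrality}. It does not need to know $d$.

For small $\epsilon$, Theorem \ref{thm:upper} also improves on two bounds that use geometric information. The metric algorithm of \cite{BMMS} has size $2^d/\epsilon$, and for $d\ge2$ their embedded algorithm has size
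\[
\exp\left(\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}+d\log\log(1/\epsilon)\right)~.
\]
For $d=1$, the optimal size in the embedded problem is of order $\log(1/\epsilon)/\log\log(1/\epsilon)$, as shown in the same paper.

The proof uses only two properties of $\T$: its isometries act transitively and preserve $\vol$, and metric spheres have volume zero. With uniform translations replaced by Haar-distributed isometries, it applies to any compact metric space with these properties, such as the $d$-dimensional sphere.

\subsection{A matching lower bound}

The dependence on $\epsilon$ in Theorem \ref{thm:upper} cannot be improved.

\begin{theorem}
\label{thm:lower}
There are absolute constants $c,\epsilon_0>0$ such that for every $\epsilon<\epsilon_0$ there exist $n$ and $d_0$ with the following property. If $d\ge d_0$, then every graph root-finding algorithm of size less than $\exp\big(c\sqrt{\log(1/\epsilon)}\big)$ has $\PROB\{1\in H_n\}<1-\epsilon$, even if it knows $d$.
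\end{theorem}

Hence the smallest size that suffices for all $d$ and $n$ is $\exp\big(\Theta(\sqrt{\log(1/\epsilon)})\big)$. In Theorem \ref{thm:lower} both $n$ and $d_0$ depend on $\epsilon$, and we do not determine the optimal size for a \emph{fixed} dimension. There, the best lower bound we know is the one of \cite{BMMS}, of order $\log(1/\epsilon)/\log\log(1/\epsilon)$.

\section{Proofs}
\label{sec:proofs}

Throughout, $C$ denotes an absolute constant whose value may change from line to line, and ``large'' means larger than an absolute constant. We fix $\kappa=10^{-6}$. No attempt is made to optimize constants.

\subsection{Centrality}
\label{sec:centrality}

For distinct vertices $u,v$ of a tree $T$, let $(T,v)_{u\downarrow}$ be the set of vertices whose path to $v$ contains $u$. Define
\[
\varphi(v)=\prod_{u\ne v}\left|(T,v)_{u\downarrow}\right|~.
\]
Our algorithm outputs the $K$ vertices with the smallest values of $\varphi$, breaking ties arbitrarily. This is the rumor centrality ranking of Shah and Zaman \cite{SZ}, also used in \cite{BDL,AFKLT}.

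We write $w\preceq v$ if $w$ is on the path from $1$ to $v$, and then call $v$ a descendant of $w$. In particular, every vertex is its own descendant. Let $D(w)$ be the number of descendants of $w$ in $T_n$. Moving along an edge changes only one factor of $\varphi$, and so
\begin{equation}
\label{eq:ratio}
\frac{\varphi(1)}{\varphi(v)}=\prod_{w\preceq v,\ w\neq1}\frac{D(w)}{n-D(w)}~.
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\Pi$ be a Poisson process of unit intensity on $\T\times(0,\infty)$, and think of the second coordinate as time. We may take $X_1,X_2,\ldots$ to be the locations of the points of $\Pi$, listed in order of time. Let $b_w$ be the birth time of vertex $w$.

The theorem follows from three propositions, which are proved in Sections \ref{sec:late}--\ref{sec:seed}. The first says that late vertices have few descendants.

\begin{proposition}
\label{prop:late}
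Let $s$ be large and $\tau>0$. With probability at least $1-\exp(-s^{\kappa/2})$, every vertex $w$ with $s<b_w\le\tau$ has at most $4\tau b_w^{-0.9}$ descendants born by time $\tau$.
\end{proposition}

The second says that few vertices have an ancestral line that is both short and early.

\begin{proposition}
\label{prop:count}
Let $L$ be a large integer and let $L^{15}\le s\le e^L$. With probability at least $1-3e^{-L}$, at most $13se^{2\sqrt L}$ vertices $v$ satisfy
\[
\prod_{w\preceq v,\ b_w>s}b_w\le e^L~.
\]
\end{proposition}

The third concerns the decomposition of \cite{LP}. Call $\{1,\ldots,\ell\}$ the \emph{seed}. For $j\le\ell$, let $F_j$ be the component of $j$ after the edges of $T_\ell$ are deleted from $T_n$.

\begin{proposition}
\label{prop:seed}
Let $\ell$ be large, $n\ge\ell$, and $1\le L\le\ell$. With probability at least $1-Ce^{-L}$,
\[
\prod_{j\in S}\frac{n}{|F_j|}\le \ell^{C|S|}e^{CL}\qquad\text{for all } S\subset\{1,\ldots,\ell\}~.
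\]
\end{proposition}

Let $L$ be a large integer, and set $s=L^{2/\kappa}$ and $\ell=2s$. We show that, with probability at least $1-Ce^{-L}$,
\begin{equation}
\label{eq:rank}
\left|\{v\le n:\varphi(v)\le\varphi(1)\}\right|\le e^{C\sqrt L}~.
\end{equation}
The theorem follows on taking $L=\lceil\log(1/\epsilon)\rceil$ plus a large constant.

If $n\le\ell$, then (\ref{eq:rank}) is trivial, so let $n>\ell$. Outside an event of probability $Ce^{-L}$, all of the following hold:
\begin{itemize}
\item $b_n\le2n$ and $b_\ell>s$, by standard Poisson tail bounds;
\item the conclusions of Proposition \ref{prop:late}, with $\tau=2n$, and of Proposition \ref{prop:seed};
\item $T_\ell$ has height less than $h=\lceil2L/\log L\rceil$, by (\ref{eq:height}) in the Appendix.
\end{itemize}
Then every $w\le n$ with $b_w>s$ has $D(w)\le8nb_w^{-0.9}\le n/2$, and therefore
\begin{equation}
\label{eq:latefactor}
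\frac{D(w)}{n-D(w)}\le16b_w^{-0.9}\le b_w^{-1/2}~.
\end{equation}
The vertices with $D(w)>n/2$ form a path $1=u_0,u_1,\ldots,u_m$. They are all born by time $s$, so they belong to the seed and $m<h$. No vertex of $F_{u_{i-1}}$ is a descendant of $u_i$. Hence, for an absolute constant $C_1\ge1$,
\[
\prod_{i=1}^m\frac{D(u_i)}{n-D(u_i)}\le\prod_{i=1}^m\frac{n}{|F_{u_{i-1}}|}\le\ell^{Ch}e^{CL}\le e^{C_1L}~.
\]
Among the factors that can occur in (\ref{eq:ratio}), those of $u_1,\ldots,u_m$ are the only ones that exceed $1$. Together with (\ref{eq:latefactor}), this shows that $\varphi(v)\le\varphi(1)$ implies
\[
\prod_{w\preceq v,\ b_w>s}b_w\le e^{2C_1L}~.
\]
Proposition \ref{prop:count}, with $\lceil2C_1L\rceil$ in place of $L$, now gives (\ref{eq:rank}). \hfill$\square$

\subsection{Lineages}
\label{sec:lineages}

The \emph{lineage} in $\Pi$ of a pair $(y_0,t_0)\in\T\times(0,\infty)$ is built in steps $i=0,1,\ldots$. At step $i$, let $(y_{i+1},t_{i+1})$ be the point of $\Pi$ whose location is closest to $y_i$ among those with time less than $t_i$. Let $B_i$ be the open ball centered at $y_i$ with $y_{i+1}$ on its boundary. If there is no earlier point, set $B_i=\T$ and end the lineage. We say that step $i$ \emph{explores} the cylinder $\overline{B_i}\times(0,t_i)$ and \emph{finds} the point $(y_{i+1},t_{i+1})$. The lineage of a vertex is its ancestral line. Define
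\[
R(u)=\bigcup_{i:\,t_i>u}B_i~.
\]
If an extra point $(x,u)$ is added to $\Pi$, then the lineage is diverted to it exactly when $x\in R(u)$.

Fix a horizon $\tau>0$. A \emph{random lineage} is the lineage of a pair $(y_0,t_0)$ that is uniform on $\T\times(0,\tau)$ and independent of $\Pi$. Its law is invariant under translations, so it is the translate by $y_0$ of a \emph{shape} that is independent of $y_0$.

Given the steps before step $i$, the points of $\Pi$ with time less than $t_i$ form a Poisson process on $(\T\setminus\bigcup_{l<i}B_l)\times(0,t_i)$. Thus the volume of $B_i\setminus\bigcup_{l<i}B_l$ is exponential with rate $t_i$, truncated at the volume still available. Independently of this, $t_{i+1}$ is uniform on $(0,t_i)$. Extending the sequence of times past the end of the lineage, we obtain the following description, which is the same in all dimensions. The times $t_0>t_1>\cdots$ form a Poisson process of intensity $du/u$ on $(0,\tau)$, and
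\begin{equation}
\label{eq:rho}
\vol\, R(u)=\min\{1,\rho(u)\},\qquad \rho(u)=\sum_{i:\,t_i>u}\frac{E_i}{t_i}~,
\end{equation}
where the $E_i$ are standard exponential variables, independent of each other and of the times. We regard all the $t_i$ and $E_i$ as part of the shape. If $\rho(u)<1$, the lineage does not end at a time greater than $u$. Campbell's formula gives
\begin{equation}
\label{eq:moments}
\EXP\rho(u)\le\frac1u,\qquad \EXP\rho(u)^2\le\frac2{u^2},\qquad
\EXP e^{u\rho(u)/2}\le\exp\left(\int_0^1\frac{dw}{2-w}\right)=2~.
\end{equation}

A lineage is \emph{stopped at level} $a$ by keeping only the steps with $t_i>a$. All the points it finds then have time greater than $a$, except possibly the last one. Two stopped lineages \emph{conflict} if a point found by one lies in a cylinder explored by the other. The next lemma is an instance of the standard technique of splicing Poisson processes along stopping sets.

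\begin{lemma}
\label{lem:splice}
Let $\Gamma_1,\ldots,\Gamma_k$ be independent random lineages, each in its own Poisson process, stopped at deterministic levels. One can construct a unit Poisson process $\Pi$, independent of the starting points, with the following property. For every $i$, the lineage $\widehat\Gamma_i$ in $\Pi$ of the starting point of $\Gamma_i$ repeats all steps of $\Gamma_i$ that precede the first step involved in a conflict with one of $\Gamma_1,\ldots,\Gamma_{i-1}$. If there is no such conflict, it repeats all steps of $\Gamma_i$.
\end{lemma}

\begin{proof}
Condition on the starting points. Let $\Pi_i$ be the process that generates $\Gamma_i$, and let $\mathcal{E}_i$ be the union of the cylinders explored by $\Gamma_i$. Take a further independent Poisson process $\Pi^{(k+1)}$ and define, for $i=k,\ldots,1$,
\[
\Pi^{(i)}=(\Pi_i\cap\mathcal{E}_i)\cup(\Pi^{(i+1)}\setminus\mathcal{E}_i)~.
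\]
Given the stopped lineage $\Gamma_i$, the process $\Pi_i$ is a unit Poisson process outside $\mathcal{E}_i$. Hence, by induction, each $\Pi^{(i)}$ is a unit Poisson process. Set $\Pi=\Pi^{(1)}$.

Inside $\mathcal{E}_1\cup\cdots\cup\mathcal{E}_{i-1}$, every point of $\Pi$ is a point found by one of $\Gamma_1,\ldots,\Gamma_{i-1}$. On the rest of $\mathcal{E}_i$, the processes $\Pi$ and $\Pi_i$ agree. So if a step of $\Gamma_i$ is not involved in a conflict with an earlier lineage, then $\Pi$ and $\Pi_i$ have the same points in the cylinder of that step.
\end{proof}

Note that, given $\Pi$, the $\widehat\Gamma_i$ are independent random lineages in $\Pi$.

Conflicts are rare because of translation invariance. Fix the shapes of two lineages $\Gamma,\Gamma'$, stopped at levels $a,a'$, and translate one of them uniformly. The probability of a conflict is at most
\begin{equation}
\label{eq:conflict}
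\sum_{(y',t')\text{ found by }\Gamma'}\rho(t'\vee a)+\sum_{(y,t)\text{ found by }\Gamma}\rho'(t\vee a')~,
\end{equation}
where $\rho'$ belongs to $\Gamma'$.

For $\Lambda\ge1$, call a shape \emph{$\Lambda$-regular} if, for all integers $j\ge0$,
\[
\left|\{i:e^j<t_i\le e^{j+1}\}\right|\le\Lambda(j+1)\quad\text{and}\quad\rho(e^j)\le\Lambda(j+1)e^{-j}~.
\]
The first quantity is at most a Poisson variable of mean $1$. With (\ref{eq:moments}) and a union bound, we get
\begin{equation}
\label{eq:irregular}
\PROB\{\text{the shape is not $\Lambda$-regular}\}\le Ce^{-\Lambda/2}~.
\end{equation}
A $\Lambda$-regular shape has $\rho(u)\le e\Lambda\log(eu)/u$ for all $u\ge1$. For two such shapes stopped at levels at least $s\ge1$, grouping the points by the intervals $(e^j,e^{j+1}]$ bounds (\ref{eq:conflict}) by $C\Lambda^2\log^2(es)/s$. In particular, for large $s$ and $s^{0.02}$-regular shapes stopped at levels at least $s$,
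\begin{equation}
\label{eq:q}
\text{both $\rho(s)$ and the probability of a conflict are at most } q:=s^{-0.95}~.
\end{equation}

Finally, for $x\in\T$ and a random lineage in $\Pi$, define
\[
\alpha_s(x)=\PROB\{x\in R(s)\mid\Pi\}~.
\]
This is the share of lineages that a point added at $(x,s)$ would capture. It takes the place of the proportion of balls of one color in a P\'olya urn.

\subsection{Proof of Proposition \ref{prop:late}}
\label{sec:late}

\begin{lemma}
\label{lem:alphaupper}
For large $s$, all $\tau>0$, and all $x\in\T$,
\[
\PROB\{\alpha_s(x)>s^{-0.9}\}\le\exp(-s^\kappa)~.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:splice} to $k=\lfloor s^{0.01}\rfloor$ lineages stopped at level $s$. The moment $\EXP\alpha_s(x)^k$ is the probability that $x$ lies in the region $R(s)$ of every $\widehat\Gamma_i$. On this event, for each $i$, either $x$ lies in the region $R(s)$ of $\Gamma_i$, or $\Gamma_i$ conflicts with an earlier lineage.

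Condition on the shapes and suppose that they are all $s^{0.02}$-regular. Reveal the translations one at a time. By (\ref{eq:q}), each of the $k$ requirements has conditional probability at most $kq\le s^{-0.94}$. Thus, by (\ref{eq:irregular}),
\[
\EXP\alpha_s(x)^k\le s^{-0.94k}+Ck\exp(-s^{0.02}/2)~,
\]
and the lemma follows from Markov's inequality.
\end{proof}

Add a point $(x,u)$ to $\Pi$, where $s<u\le\tau$. Its other descendants are the points of $\Pi$ whose lineage in $\Pi$ has $x\in R(u)$. By (\ref{eq:compensator}) in the Appendix, at most $2\tau\alpha_u(x)+u^{0.1}$ of them are born by time $\tau$, except with probability $\exp(-u^{0.1})$. By Lemma \ref{lem:alphaupper}, except with probability $2\exp(-u^\kappa)$, the added point therefore has at most
\[
1+2\tau u^{-0.9}+u^{0.1}\le4\tau u^{-0.9}
\]
descendants by time $\tau$. By the Mecke formula (see \cite[Chapter 4]{LaPe}), the expected number of vertices that violate the proposition is at most $\int_s^\infty2\exp(-u^\kappa)\,du\le\exp(-s^{\kappa/2})$. \hfill$\square$

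\subsection{Proof of Proposition \ref{prop:count}}

Set $\tau=e^L$ and $\theta=1/\sqrt L$. The \emph{weight} of a lineage is the product of $t_i^{-\theta}$ over its steps with $t_i>s$. It lies in $(0,1]$. Every vertex counted in the proposition is born by time $\tau$ and has a lineage of weight at least $e^{-\sqrt L}$. So it suffices to show that the total weight $Z$ of the vertices born by time $\tau$ is at most $13se^{\sqrt L}$ with probability at least $1-3e^{-L}$.

Let $z$ be the expected weight of a random lineage, given $\Pi$. By (\ref{eq:compensator}), $Z\le2\tau z+L$ except with probability $e^{-L}$. We bound the $L$-th moment of $z$.

Apply Lemma \ref{lem:splice} to $L$ lineages stopped at level $s$. Then $\EXP z^L$ is the expected product of the weights of $\widehat\Gamma_1,\ldots,\widehat\Gamma_L$. If the first conflict of $\Gamma_i$ with an earlier lineage occurs at step $l$, let
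\[
\zeta_i=z_l:=(t_0t_1\cdots t_l)^{-\theta}~,
\]
where the times are those of $\Gamma_i$. If there is no conflict, let $\zeta_i$ be the weight of $\Gamma_i$. In both cases the weight of $\widehat\Gamma_i$ is at most $\zeta_i$.

Take $\Lambda=4L^2$. Since $\tau=e^L$, a $\Lambda$-regular lineage stopped at level $s$ finds at most $L^5$ points, and it has $\rho(u)\le L^5/u$ for $u\ge1$. In particular, it does not end at a time greater than $s$.

Fix $\Lambda$-regular lineages $\Gamma_1,\ldots,\Gamma_{i-1}$ and a $\Lambda$-regular shape for $\Gamma_i$. The earlier lineages have found at most $L^6$ points, and $\vol\, B_l\le\rho(t_{l+1}\vee s)$. So the probability, over the translation of $\Gamma_i$, that its step $l$ is involved in a conflict with an earlier lineage is at most
\[
L^6\cdot\frac{L^5}{t_{l+1}\vee s}+L\cdot\frac{L^5}{t_{l+1}\vee s}\le\frac{L^{12}}{t_{l+1}\vee s}~.
\]
Averaging over the shape, we obtain
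\begin{equation}
\label{eq:zeta}
\EXP\left[\zeta_i\mathbf{1}_{\{\Gamma_i\text{ is $\Lambda$-regular}\}}\,\middle|\,\Gamma_1,\ldots,\Gamma_{i-1}\right]
\le\EXP\prod_{l:\,t_l>s}t_l^{-\theta}+L^{12}\,\EXP\sum_{l:\,t_l>s}\frac{z_l}{t_{l+1}\vee s}~.
\end{equation}
The right-hand side involves only the Poisson process of times. For $1\le u\le\tau$,
\[
\EXP\prod_{l:\,t_l>u}t_l^{-\theta}=\exp\left(-\int_u^\tau(1-v^{-\theta})\frac{dv}{v}\right)\le\frac u\tau e^{1/\theta}~.
\]
Moreover, given $t_l=u>s$, the mean of $1/(t_{l+1}\vee s)$ is $(1+\log(u/s))/u\le(L+1)/u$. By the Mecke formula, the right-hand side of (\ref{eq:zeta}) is thus at most
\[
\frac s\tau e^{1/\theta}+L^{12}\int_s^\tau\frac u\tau e^{1/\theta}\,\frac{L+1}{u}\,\frac{du}{u}\le\frac{2s}{\tau}e^{\sqrt L}~,
\]
because $s\ge L^{15}$. Using this for $i=L,\ldots,1$, and then (\ref{eq:irregular}), we get
\[
\EXP(\tau z)^L\le\big(2se^{\sqrt L}\big)^L+\tau^L\,CLe^{-2L^2}\le2\big(2se^{\sqrt L}\big)^L~.
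\]
By Markov's inequality, $\tau z\le6se^{\sqrt L}$ except with probability $2\cdot3^{-L}$. Hence $Z\le12se^{\sqrt L}+L\le13se^{\sqrt L}$ with the required probability. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:seed}}
\label{sec:seed}

The main step is to show that there are few locations at which an early point would capture very few lineages.

\begin{lemma}
\label{lem:alphalower}
Let $s$ be a large integer and $\tau\ge s^2$. With probability at least $1-\exp(-s^\kappa)$,
\[
\vol\{x:\alpha_s(x)<s^{-1.2}\}\le s^{-\kappa}~.
\]
\end{lemma}

\begin{proof}
Let $M=1000$, $\gamma=1/(10M)$, and $N=\lfloor s^{1.1}\rfloor$, so that $\tau\ge2MN$. Take independent random lineages $\Gamma_s,\ldots,\Gamma_N$, and stop $\Gamma_i$ at level $Mi$. Write $R_i$ for the region $R(Mi)$ of $\Gamma_i$. Call $\Gamma_i$ \emph{clean} if it conflicts with no $\Gamma_j$ with $j<i$. Let $V$ be the volume of the set of points that lie in no $R_i$ with $\Gamma_i$ clean. We bound the mean of $V$, show that $V$ is concentrated, and then pass to $\alpha_s$.

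\medskip\noindent
\emph{Step 1: one lineage and two lineages.}
Fix $x\in\T$ and say that $i$ \emph{hits} if $x\in R_i$. Let $a=Mi$. With probability $1/2$ some time $t_l$ falls in $(a,2a]$. Hence, by (\ref{eq:rho}),
\begin{equation}
\label{eq:hit}
\PROB\{i\text{ hits}\}\ge\frac12\,\EXP\min\left\{1,\frac{E_0}{2a}\right\}\ge\frac1{5a}=\frac{2\gamma}{i}~.
\end{equation}
Now let $j<i$ and $a'=Mj$. Given the shapes of $\Gamma_i$ and $\Gamma_j$, the event that $i$ hits depends on the translation of $\Gamma_i$, while a conflict depends on the difference of the two translations. These are independent. Averaging (\ref{eq:conflict}) over the shape of $\Gamma_j$ gives at most
\[
\left(1+\log\frac a{a'}\right)\rho(a)+\int_a^\tau\rho(u)\frac{du}u+\sum_{l:\,t_l>a}\frac1{t_l}+\frac1{t_*\vee a'}~,
\]
where $\rho$ and the times belong to $\Gamma_i$, and $t_*$ is its largest time not exceeding $a$.

Multiply this by $\rho(a)\ge\vol\, R_i$ and take expectations. By (\ref{eq:moments}) and the Cauchy--Schwarz inequality, the first two terms contribute at most $2(1+\log(a/a'))/a^2$ and $2/a^2$. The third term is the conditional mean of $\rho(a)$ given the times, so it contributes at most $2/a^2$. The time $t_*$ is uniform on $(0,a)$ and independent of $\rho(a)$, so the last term contributes at most $(1+\log(a/a'))/a^2$. Altogether,
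\begin{equation}
\label{eq:blocked}
\PROB\{i\text{ hits and }\Gamma_i\text{ conflicts with }\Gamma_j\}\le\frac{7(1+\log(i/j))}{M^2i^2}~.
\end{equation}

\medskip\noindent
\emph{Step 2: the mean of $V$.}
For $s\le m\le N+1$, let $\mathcal{B}_m$ be the event that no clean lineage with index less than $m$ hits. This event depends only on the $\Gamma_l$ with $l<m$. We prove by induction on $m$ that
\begin{equation}
\label{eq:chain}
\PROB\{\mathcal{B}_m\}\le2(s/m)^\gamma~.
\end{equation}
The case $m=s$ is trivial. Suppose that $\mathcal{B}_m$ occurs. One possibility is that no index below $m$ hits, which by (\ref{eq:hit}) has probability at most $(s/m)^{2\gamma}$. Otherwise, let $i<m$ be the largest index that hits. Then for some $j<i$ the following three events occur:
\begin{itemize}
\item no index strictly between $i$ and $m$ hits;
\item $i$ hits and $\Gamma_i$ conflicts with $\Gamma_j$;
\item $\mathcal{B}_j$.
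\end{itemize}
For fixed $i$ and $j$, they involve disjoint sets of lineages, so they are independent. The first has probability at most $((i+1)/m)^{2\gamma}\le2(i/m)^{2\gamma}$. Using (\ref{eq:blocked}) and the induction hypothesis,
\[
\PROB\{\mathcal{B}_m\}\le\left(\frac sm\right)^{\gamma}\left[1+\frac{28}{M^2}\sum_{i<m}\left(\frac im\right)^\gamma\frac1{i^2}\sum_{j<i}\left(1+\log\frac ij\right)\left(\frac ij\right)^\gamma\right]~.
\]
The inner sum is at most $i\int_0^1(1+\log(1/u))u^{-\gamma}du\le3i$, and $\sum_{i<m}(i/m)^\gamma/i\le1/\gamma=10M$. The bracket is therefore at most $1+840/M\le2$, which proves (\ref{eq:chain}). Taking $m=N+1$ and integrating over $x$ gives $\EXP V\le2s^{-\gamma/10}$.

\medskip\noindent
\emph{Step 3: concentration.}
Define $V'$ in the same way as $V$, after discarding the lineages that are not $s^{0.02}$-regular. By (\ref{eq:irregular}), $\PROB\{V\ne V'\}\le CN\exp(-s^{0.02}/2)$, and so $\EXP V'\le3s^{-\gamma/10}$.

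Reveal $\Gamma_s,\ldots,\Gamma_N$ in this order and consider the Doob martingale of $V'$. Replacing $\Gamma_i$ by another lineage affects $V'$ only through the old and new regions $R_i$, and through the regions of later lineages that conflict with the old or the new $\Gamma_i$. Only regular lineages matter here. Averaging over the later lineages and using (\ref{eq:q}), we see that the martingale differences are at most $2q+2Nq^2\le4s^{-0.8}$ in absolute value. Their squares sum to at most $16s^{-0.5}$. With $\eta=4s^{-\gamma/10}$, the Azuma--Hoeffding inequality yields
\begin{equation}
\label{eq:Vtail}
\PROB\{V>\eta\}\le\exp(-s^{0.4})+CN\exp(-s^{0.02}/2)~.
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
Construct $\Pi$ by Lemma \ref{lem:splice}. If $\Gamma_i$ is clean, then $R_i$ is contained in the region $R(s)$ of $\widehat\Gamma_i$. The $\widehat\Gamma_i$ are independent given $\Pi$, and therefore
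\[
\EXP[V\mid\Pi]\ge\int_\T(1-\alpha_s(x))^N\,dx\ge\frac12\vol\{x:\alpha_s(x)<s^{-1.2}\}~.
\]
On the other hand, $\EXP[V\mid\Pi]\le\eta+\PROB\{V>\eta\mid\Pi\}$. By (\ref{eq:Vtail}) and Markov's inequality, this is at most $2\eta$ except with probability $\exp(-s^\kappa)$. Since $\gamma/10>\kappa$, we have $4\eta\le s^{-\kappa}$ for large $s$.
\end{proof}

We turn to Proposition \ref{prop:seed}. It is trivial for $n<\ell^2$, because $|F_j|\ge1$. So assume $n\ge\ell^2$.

The proposition concerns only the law of $T_n$, and we use a different embedding in time. Place $X_1,\ldots,X_\ell$ at time $0$, and let $X_{\ell+1},X_{\ell+2},\ldots$ be the locations of the points of an independent unit Poisson process $\Pi$. Set $\tau=n/4$. Except with probability $e^{-\ell}$, all points born by time $\tau$ belong to $T_n$. The ancestral line of a point follows its lineage in $\Pi$ until the first ball that contains a seed point, and then it moves to the seed.

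Let $A_j$ be the probability, given $\Pi$ and the seed, that the line of a uniform pair in $\T\times(0,\tau)$ enters the seed at $j$. By (\ref{eq:compensator}), except with probability $Ce^{-\ell}$, we have $|F_j|\ge\tau A_j/2-2\ell$ for all $j\le\ell$. Since also $|F_j|\ge1$, this gives
\begin{equation}
\label{eq:FA}
|F_j|\ge\frac{\tau A_j}{6\ell}\qquad\text{for all } j\le\ell~.
\end{equation}
Write $\beta_s(x,x')=\PROB\{x,x'\in R(s)\mid\Pi\}$. If $X_j$ is the only seed point in $R(s)$, then the line enters the seed at $j$. Thus, for every $s$,
\begin{equation}
\label{eq:incl}
A_j\ge\alpha_s(X_j)-\sum_{j'\le\ell,\ j'\ne j}\beta_s(X_j,X_{j'})~.
\end{equation}

Let $s_*=\ell^{12/\kappa}$, and let $\mathcal{S}$ be the set of powers of two in $[s_*,\sqrt\tau]$. By Lemmas \ref{lem:alphaupper} and \ref{lem:alphalower}, and by (\ref{eq:moments}) with Markov's inequality, except with probability $e^{-\ell}$ the following hold for all $s\in\mathcal{S}$:
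\begin{enumerate}
\item[(a)] $\vol\{x:\alpha_s(x)<s^{-1.2}\}\le s^{-\kappa}$;
\item[(b)] $\PROB\{\vol\, R(s)>s^{-0.9}\mid\Pi\}\le s^{-2}$;
\item[(c)] $\alpha_s(X_j)\le s^{-0.9}$ for all $j\le\ell$.
\end{enumerate}
Properties (a) and (b) depend on $\Pi$ only. Fix $\Pi$ satisfying them, so that the seed points are still independent and uniform.

Call $x$ \emph{$s$-light} if $\alpha_s(x)<s^{-1.2}$. Call $x$ and $x'$ \emph{$s$-close} if $\alpha_s(x)$ and $\alpha_s(x')$ are at most $s^{-0.9}$ and $\beta_s(x,x')\ge s^{-1.4}$. If $\alpha_s(x)\le s^{-0.9}$, then by (b),
\[
\int_\T\beta_s(x,x')\,dx'\le s^{-0.9}\alpha_s(x)+s^{-2}\le2s^{-1.8}~.
\]
Hence the points that are $s$-close to any given point have volume at most $2s^{-0.4}\le s^{-\kappa}$.

Say that $j$ \emph{fails at} $s$ if $X_j$ is $s$-light or is $s$-close to another seed point. Let $s_j$ be the largest $s\in\mathcal{S}$ at which $j$ fails, with $s_j=1$ if there is none. We claim that
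\begin{equation}
\label{eq:sj}
\EXP\left[\prod_{j=1}^\ell s_j^{\kappa/4}\,\middle|\,\Pi\right]\le e~.
\end{equation}
To see this, prescribe the set $J=\{j:s_j>1\}$ and the values of $s_j$ on $J$. For each $j\in J$, prescribe also one of the $\ell$ possible reasons for the failure: either lightness, or closeness to a specified $X_{j'}$. In the latter case draw an arc from $j$ to $j'$.

Every vertex has at most one outgoing arc, so the cycles are disjoint, and each has length at least two. From each cycle, delete the arc $j\to j'$ with the smallest $s_j$, and ignore the corresponding condition. The remaining arcs form a forest. Integrate over the seed points, starting from the leaves of this forest. Each remaining condition contributes a factor of at most $s_j^{-\kappa}$. Every deleted $s_j$ is at most a retained one from the same cycle, so the prescribed event has probability at most $\prod_{j\in J}s_j^{-\kappa/2}$. Summing over all prescriptions bounds the left-hand side of (\ref{eq:sj}) by
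\[
\left(1+\ell\sum_{s\in\mathcal{S}}s^{-\kappa/4}\right)^\ell\le\exp\left(C\ell^2s_*^{-\kappa/4}\right)\le e~,
\]
as claimed. By Markov's inequality, $\prod_{j\le\ell}s_j\le e^{4L/\kappa}$ except with probability $e^{1-L}$.

It remains to bound $|F_j|$ in terms of $s_j$. Suppose first that $\mathcal{S}$ has an element greater than $s_j$, and let $\sigma$ be the smallest one. Then $\sigma\le2s_*s_j$, and $j$ does not fail at $\sigma$. By (c) and (\ref{eq:incl}),
\[
A_j\ge\sigma^{-1.2}-\ell\sigma^{-1.4}\ge\sigma^{-2}~,
\]
and (\ref{eq:FA}) gives $n/|F_j|\le96\,\ell s_*^2s_j^2$. If there is no such element, then $\sqrt\tau<2s_*s_j$, and the same bound follows from $|F_j|\ge1$. Therefore, for every $S\subset\{1,\ldots,\ell\}$,
\[
\prod_{j\in S}\frac n{|F_j|}\le(96\,\ell s_*^2)^{|S|}e^{8L/\kappa}\le\ell^{C|S|}e^{CL}~.
\]
Since $L\le\ell$, the exceptional events have total probability at most $Ce^{-L}$. \hfill$\square$

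\subsection{Proof of Theorem \ref{thm:lower}}

We use the lower bound of Bubeck, Devroye, and Lugosi \cite[Theorem 4]{BDL}. It provides $c,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, no algorithm of size less than $\exp(c\sqrt{\log(1/\epsilon)})$ achieves $\liminf_n\PROB\{1\in H_n\}\ge1-\epsilon$ in the \emph{uniform attachment} tree. Apply it to the algorithm that is optimal for each $n$. We obtain an $n$ for which the best success probability at this size is strictly less than $1-\epsilon$.

It now suffices to show that, for this $n$, the labeled tree $T_n$ converges in total variation to the uniform attachment tree as $d\to\infty$. (For other aspects of this high-dimensional limit, see \cite{Cas}.)

The vector of the $\binom n2$ squared distances between $X_1,\ldots,X_n$ is a sum of $d$ independent and identically distributed bounded vectors, one for each coordinate. The entries of such a vector are nondegenerate and identically distributed. They are also pairwise independent, because the differences associated with two distinct pairs of uniform points on the circle are independent. By the central limit theorem, the standardized squared distances converge jointly to independent standard normal variables.

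The tree $T_n$ is determined by the relative order of these distances. In the limit, each vertex therefore chooses a uniform earlier vertex as its parent, independently of all other choices. There are finitely many labeled trees on $n$ vertices, so the convergence holds in total variation. \hfill$\square$

\section{Appendix}

We record the two standard estimates used above.

First, for $(y,t)\in\T\times(0,\tau)$, let $g(y,t)\in[0,1]$ be determined by $(y,t)$, by the points of $\Pi$ with time less than $t$, and possibly by data independent of $\Pi$. Set
\[
G=\sum_{(y,t)\in\Pi,\ t<\tau}g(y,t),\qquad \overline G=\int_0^\tau\!\!\int_\T g(y,t)\,dy\,dt~.
\]
The exponential martingale of a Poisson process gives $\EXP\exp\big(\lambda G-\iint(e^{\lambda g}-1)\big)\le1$ for real $\lambda$. Take $\lambda=\pm1$, and use $e^g-1\le2g$ and $1-e^{-g}\ge g/2$. By Markov's inequality, for all $x>0$,
\begin{equation}
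\label{eq:compensator}
\PROB\{G\ge2\overline G+x\}\le e^{-x},\qquad\PROB\{G\le\overline G/2-x\}\le e^{-x}~.
\end{equation}

Second, a single ancestral line in $T_n$ has the same law as under uniform attachment, a fact known from \cite{LM}. Indeed, let $1=w_0<w_1<\cdots<w_h$. The event that $w_{l-1}$ is the parent of $w_l$ for all $l>i$ is invariant under permutations of $X_1,\ldots,X_{w_i-1}$. Given this event, the parent of $w_i$ is therefore uniform on $\{1,\ldots,w_i-1\}$. So $w_0,\ldots,w_h$ is an ancestral line with probability $\prod_{i=1}^h(w_i-1)^{-1}$. Summing over all such sequences in $\{1,\ldots,\ell\}$,
\begin{equation}
\label{eq:height}
\PROB\{T_\ell\text{ has height at least }h\}\le\frac{(1+\log\ell)^h}{h!}\le\left(\frac{e(1+\log\ell)}h\right)^h~.
\end{equation}
For $\ell=2L^{2/\kappa}$, $h=\lceil2L/\log L\rceil$, and large $L$, the right-hand side is at most $L^{-h/2}\le e^{-L}$.

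\end{document}
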